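\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand\A{\mathscr{A}}
\newcommand\ZFUR{\textup{ZFU}_{\textup{R}}}
\newcommand\ZFCUR{\textup{ZFCU}_{\textup{R}}}
\renewcommand{\restriction}{\mathord{\upharpoonright}}

\title{Hume's Principle and Reflection: A One-Step Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao has shown that, for each infinite well-ordered cardinal $\kappa$, Hume's Principle can fail for sets in a model of urelement set theory with the Reflection Principle and the DC$_\kappa$-scheme. We give a simpler, self-contained proof. The model is defined in one step, with no structure imposed on the urelements. Every permutation of a set of urelements is therefore an automorphism of it, and a single closure argument yields Replacement, reflection and dependent choice.
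\end{abstract}

\maketitle

\section{Introduction}
\textit{Hume's Principle} asks for an assignment of objects, called \textit{numbers}, under which sameness of number amounts to equinumerosity. Set theory offers two familiar ways of defining the number of a set. With the Axiom of Choice one takes an initial ordinal, and when the urelements form a set one uses Scott's trick. (See Hamkins \cite{Hamkins} for definable Fregean abstraction in ZF.) If both assumptions are dropped, there may be no definition at all, as Gauntt \cite{Gauntt} and L\'evy \cite{Levy} showed.

Yao \cite[Theorem 10]{YaoAbstraction} strengthened their result: numbers can remain undefinable in the presence of the Reflection Principle and the DC$_\kappa$-scheme, for any prescribed $\kappa$. This is the main construction of \cite{YaoAbstraction}, and it has several stages. The urelements are arranged in $\kappa^+$ rows, a permutation model is formed using the row-preserving permutations, and a second model is cut out of it by keeping the objects that involve at most $\kappa$ rows. Permutations that move the rows, which lie outside the group, are then shown to be automorphisms. They are used to push witnesses into a fixed block of rows, which gives Collection. Finally, reflection is deduced from Collection and dependent choice by an argument of Gitman, Hamkins and Johnstone \cite{GHJ}.

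We prove the same theorem (Theorem \ref{thm:main}) without the rows, the second model, the relocation of witnesses, or the appeal to \cite{GHJ}. Two changes make this possible. First, a support will be a family of at most $\kappa$ \textit{sets} of urelements, each fixed only setwise. This notion treats all urelements alike, so the required automorphisms come for free. Second, we begin with one urelement for each ordinal, so that the usual L\'evy--Montague proof of reflection applies directly.

Several ingredients are borrowed. Our supports are a variant of the partition supports introduced by Bruce \cite{Bruce} and studied by Banerjee \cite{Banerjee} and Venkataramani \cite{Venkataramani}, who consider choice principles over a set of urelements. That reflection holds in urelement universes interpreted in their pure sets was observed by Hamkins and Yao \cite{HamkinsYao}. Obtaining dependent choice from closure under sequences is standard, and is also Yao's method. Our final refutation of Hume's Principle is Yao's swapping argument \cite[Proposition 7 and Theorem 10]{YaoAbstraction}, applied to two large sets of urelements in place of two rows.

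\section{Preliminaries on Urelement Set Theory}
\subsection{The axioms}
We follow the notation of \cite{YaoAbstraction}. The language has $\in$ and a predicate $\A$ for urelements. $\ZFUR$ is ZF, formulated with Replacement, in which urelements have no members and Extensionality is restricted to sets. The urelements need not form a set. Adding the Axiom of Choice gives $\ZFCUR$. We consider two further schemes.
\begin{itemize}
\item[] (RP) Each set is included in a transitive set $t$ such that $\varphi(\bar p) \leftrightarrow \varphi^t(\bar p)$ for all tuples $\bar p$ from $t$.
\item[] (DC$_\kappa$-scheme) If $\forall x \exists y\, \varphi(x,y,u)$, then some function $f$ with domain $\kappa$ satisfies $\varphi(f\restriction\alpha, f(\alpha), u)$ for all $\alpha<\kappa$.
\end{itemize}
Write $x \sim y$ when there is a bijection from $x$ to $y$. A map $x \mapsto \#x$ from sets to objects \textit{fulfills Hume's Principle} if $\#x = \#y \leftrightarrow x \sim y$ for all sets $x$ and $y$.

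\subsection{Basic facts about the ground model}
Let $V$ be any model of ZFC. We add urelements by the usual coding (see \cite[Section 1.3]{YaoThesis}). For each ordinal $\xi$, the pair $a_\xi = \langle 0,\xi\rangle$ is a urelement. Recursively, if $x$ is a set of objects already coded, then $\langle 1,x\rangle$ is the set having those objects as members. The resulting universe $U$ satisfies $\ZFCUR$, and its pure sets form a copy of $V$. Both $U$ and the enumeration $\xi \mapsto a_\xi$ are definable in $V$, so $U$ inherits Separation, Replacement and Collection from $V$ even for formulas that mention the enumeration. From now on we work in $U$. In particular, all sizes are computed in $U$.

The \textit{kernel} $\ker(x)$ consists of the urelements in the transitive closure of $\{x\}$. For a set $A$ of urelements, put $V_0(A)=A$ and $V_{\alpha+1}(A) = P(V_\alpha(A)) \cup A$, and take unions at limits. With $A_\alpha = \{a_\xi : \xi<\alpha\}$, the sets $V_\alpha(A_\alpha)$ are transitive, increase with $\alpha$, and exhaust $U$.

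By a \textit{permutation} we mean a permutation of a set of urelements. It extends to an automorphism $\pi$ of $\langle U,\in,\A\rangle$ that leaves the other urelements alone and satisfies $\pi x = \{\pi y : y\in x\}$ for sets $x$. We say that $\pi$ \textit{fixes} $x$ if $\pi x = x$. If $\pi$ fixes every member of $\ker(x)$, then it fixes $x$; and if it fixes $x$, then it fixes $\ker(x)$. A transposition $(a\ b)$ fixes a set of urelements exactly when that set contains both of $a,b$ or neither.

\section{The Failure of Hume's Principle for Sets}

\begin{theorem}[Yao]\label{thm:main}
For each infinite well-ordered cardinal $\kappa$, the theory $\ZFUR$ + RP + DC$_\kappa$-scheme has a model in which no map definable with parameters fulfills Hume's Principle.
\end{theorem}

\begin{proof}
A \textit{support} of an object $x$ is a family $S$ of at most $\kappa$ sets of urelements such that
\[
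\text{every transposition that fixes each member of $S$ also fixes $x$.}
\]
Let $W$ be the class of those $x$ for which every object in the transitive closure of $\{x\}$ has a support. Thus $W$ is transitive, and a subset of $W$ belongs to $W$ as soon as it has a support. Every pure set is in $W$, with empty support. So is every urelement $a$, with support $\{\{a\}\}$, and every set $A$ of urelements, with support $\{A\}$. We shall use two further properties.
\begin{enumerate}
\item[(i)] \textit{Every permutation restricts to an automorphism of $W$.} Indeed, $W$ is defined in $\langle U,\in,\A\rangle$ from the pure set $\kappa$ alone.
\item[(ii)] \textit{$W$ is closed under sequences of length at most $\kappa$.} Indeed, a set $x \subseteq W$ of size at most $\kappa$ is in $W$: choose a support for each member and take the union. Apply this first to obtain ordered pairs and then to obtain sequences.
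\end{enumerate}

\begin{lemma}\label{lem:reflect}
Let $\varphi$ be a formula and $x \subseteq W$ a set. There is a transitive $t \in W$ such that $x \subseteq t$, $t^{<\kappa} \subseteq t$, and all subformulas of $\varphi$ are absolute between $t$ and $W$.
\end{lemma}

\begin{proof}
Write $\varphi$ using only $\neg$, $\land$ and $\exists$, and let $W_\alpha = W \cap V_\alpha(A_\alpha)$. For $i<\kappa^+$, let $\alpha_i$ be the least ordinal above all earlier $\alpha_j$ such that $W_{\alpha_i}$ includes $x$ and, for each $j<i$, contains
\begin{itemize}
\item every sequence of length less than $\kappa$ from $W_{\alpha_j}$, and
\item some $y$ with $W \models \psi(y,\bar p)$, whenever $\exists y\,\psi$ is a subformula of $\varphi$, the tuple $\bar p$ is from $W_{\alpha_j}$, and $W \models \exists y\,\psi(y,\bar p)$.
\end{itemize}
Each of these set-many requirements is met by all sufficiently large $W_\alpha$, using (ii) for the sequences, so $\alpha_i$ exists. Put $t = \bigcup_{i<\kappa^+} W_{\alpha_i}$. Then $t$ is transitive and includes $x$. Since $\kappa^+$ is regular, $t^{<\kappa} \subseteq t$. Absoluteness follows by induction on subformulas, the second requirement giving the existential step.

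It remains to find a support for $t$. Let $A = \bigcup_{i<\kappa^+} A_{\alpha_i}$. If $(a\ b)$ fixes $A$, then $a$ and $b$ are both in $A$ or both outside it. In either case $(a\ b)$ fixes $A_{\alpha_i}$ for all sufficiently large $i$. By (i) it fixes $W_{\alpha_i}$ for these $i$, and hence it fixes $t$. So $\{A\}$ is a support of $t$, and $t\in W$.
\end{proof}

\begin{lemma}\label{lem:axioms}
$W \models \ZFUR$ + RP + DC$_\kappa$-scheme.
\end{lemma}

\begin{proof}
As $W$ is transitive and contains $\omega$, it satisfies Extensionality for sets, Foundation and Infinity, and its urelements have no members. For Separation, let $x,u \in W$. By (i), a transposition fixing $x$ and $u$ fixes $\{y \in x : W \models \varphi(y,u)\}$. This set is therefore supported by the union of a support of $x$ and a support of $u$, and so lies in $W$.

By Lemma \ref{lem:reflect}, every subset of $W$ is included in a member of $W$. For $x,y\in W$, this applies to $\{x,y\}$, to $\bigcup x$, to $P(x)\cap W$, and to the image of $x$ under a function definable in $W$. Together with Separation, it yields Pairing, Union, Powerset and Replacement. RP is immediate from Lemma \ref{lem:reflect}.

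Now suppose $W \models \forall x\exists y\,\varphi(x,y,u)$. Take $t$ from Lemma \ref{lem:reflect} for the formula $\exists y\,\varphi$ and the set $\{u\}$. Each $s \in t^{<\kappa}$ lies in $t$, so some $y \in t$ has $W \models \varphi(s,y,u)$. Well-order $t$ in $U$, and define $f:\kappa \to t$ by letting $f(\alpha)$ be the least such $y$ for $s = f\restriction\alpha$. By (ii), $f \in W$.
\end{proof}

It remains to refute Hume's Principle. Suppose that a map $\#$, defined in $W$ from a parameter $u$, fulfills it in $W$. By (i), for all sets $x\in W$,
\begin{equation}\tag{$*$}\label{eq:commute}
\#(\pi x) = \pi(\#x) \quad\text{whenever the permutation $\pi$ fixes $u$.}
\end{equation}
Choose a set $X$ of $(2^\kappa)^+$ urelements disjoint from $\ker(u)$. Then choose a set $Y$ of $(2^\kappa)^+$ urelements disjoint from $X \cup \ker(u) \cup \ker(\#X)$. Both sets are in $W$.

\begin{claim}
$\#X = \#Y$.
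\end{claim}
\begin{claimproof}
Let $a \in X$ and $b \in Y$, and put $\tau = (a\ b)$. Then $\tau X = (X \setminus \{a\}) \cup \{b\}$, so $W$, being a model of $\ZFUR$, satisfies $\tau X \sim X$. By \eqref{eq:commute}, $\tau(\#X) = \#(\tau X) = \#X$. Hence $\tau$ fixes $\ker(\#X)$. As this set omits $b$, it omits $a$. Thus $\ker(\#X)$ is disjoint from $X$ as well as from $Y$.

In $U$, take a permutation $\sigma$ of $X \cup Y$ with $\sigma X = Y$. It fixes both $u$ and $\#X$, so \eqref{eq:commute} gives $\#Y = \sigma(\#X) = \#X$.
\end{claimproof}

By the Claim and Hume's Principle, $W$ contains a bijection $f : X \to Y$. Let $S$ be a support of $f$. Since $|X| > 2^\kappa \geq |P(S)|$, there are distinct $a,a' \in X$ that belong to exactly the same members of $S$. Then $(a\ a')$ fixes $f$. It also fixes $f(a)$, which lies in $Y$. Applying it to $\langle a,f(a)\rangle \in f$ gives $\langle a',f(a)\rangle \in f$, so $f$ is not injective. This contradiction proves the theorem.
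\end{proof}

Definability entered the argument only through \eqref{eq:commute}. The conclusion therefore also covers maps given by second-order formulas over $W$ with its definable classes, even with class parameters: an automorphism of $W$ permutes the definable classes, and if it fixes $u$ then it fixes every class defined from $u$.

Finally, $W$ retains the feature to which Yao appeals in arguing that his model is natural, namely that its pure sets are those of the original model of ZFC. In addition, $W$ contains every set of urelements of $U$. What it omits are bijections between large disjoint sets of urelements, including sets such as $X$ and $Y$ that no formula with parameter $u$ can tell apart.

\end{document}
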